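\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\e{\mathrm{e}}
\def\d{{\rm d}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Growth-fragmentation through a renewal inequality]{A short proof of asynchronous exponential growth\\ for the growth-fragmentation equation\\ with unbounded fragmentation rate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Bernard and Gabriel on the \emph{asynchronous exponential growth} of the growth-fragmentation equation.
The flux of particles through one fixed size satisfies a scalar renewal inequality.
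Together with a moment bound, this yields a global Doeblin condition, so that the rescaled semigroup is a strict contraction on data of zero mean.
No compactness criterion, spectral theory or ergodic theorem is used.
The convergence is obtained for all the weights $(1+x)^\alpha$ with $\alpha\geq1,$ including the endpoint $\alpha=1$ left open by Bernard and Gabriel.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note is concerned with the {\it growth-fragmentation equation}
\begin{equation}\label{eq:GF}
\left\{\begin{array}{ll}
\partial_tf(t,x)+\partial_x\big(\tau(x)f(t,x)\big)=\cF f(t,x),\qquad& t,x>0,\vspace{1mm}\\
(\tau f)(t,0)=0,& t>0,\vspace{1mm}\\
f(0,x)=f^{\rm in}(x),& x>0,
\end{array}\right.
\end{equation}
where
\[\cF f:=\cF_+f-Bf,\qquad \cF_+f(x):=\int_0^1B\Big(\frac xz\Big)f\Big(\frac xz\Big)\frac{\wp(\d z)}{z}.\]
It governs the size distribution of particles, such as cells or polymers, which grow at speed $\tau$ and break at rate $B.$
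The measure $\wp$ counts the fragments according to their relative size.
Our standing hypotheses are those of Bernard and Gabriel~\cite{BG}, minus a lower bound on $\tau$ at infinity that we do not need.

\begin{itemize}
\item[\bf(H$\tau$)] $\tau:(0,\infty)\to(0,\infty)$ is $C^1,$ $1/\tau\in L^1(0,1),$ and $\tau(x)\leq\tau_1\max(1,x)$ for some $\tau_1>0.$
\smallskip
\item[\bf(H$B$)] $B:(0,\infty)\to[0,\infty)$ is continuous, its support is connected, and for some positive constants $\gamma_0\leq\gamma_1,$ $B_0\leq B_1$ and $x_0,$
\[B_0\mathbf 1_{x\geq x_0}x^{\gamma_0}\leq B(x)\leq B_1\max(1,x^{\gamma_1}).\]
\item[\bf(H$\wp$)] $\wp$ is a finite positive measure on $(0,1)$ with $\int_0^1z\,\wp(\d z)=1.$
\end{itemize}

\smallskip

The moments $\wp_\alpha:=\int_0^1z^\alpha\wp(\d z),$ $\alpha\geq0,$ are finite and strictly decreasing in $\alpha,$ and $\wp_1=1.$
We write $\langle f,\psi\rangle:=\int_0^\infty f\psi\,\d x.$
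The space $L^1(\psi)$ has the norm $\langle|f|,\psi\rangle,$ and $L^1_\alpha:=L^1((1+x)^\alpha).$

\medskip

The large time behavior is described by the direct and dual Perron problems
\begin{gather}
(\tau G)'+(\lambda+B)G=\cF_+G,\qquad(\tau G)(0)=0,\qquad G\geq0,\qquad\langle G,1\rangle=1,\label{eq:direct}\\
-\tau\phi'+(\lambda+B)\phi=\cF_+^*\phi,\qquad\phi\geq0,\qquad\langle G,\phi\rangle=1,\label{eq:dual}
\end{gather}
where $\cF_+^*\psi(x):=B(x)\int_0^1\psi(zx)\wp(\d z).$
One speaks of {\it asynchronous exponential growth} when $\e^{-\lambda t}f(t,\cdot)$ converges to $\langle f^{\rm in},\phi\rangle G.$

\medskip

This property goes back to~\cite{DHT} for bounded sizes.
On $(0,\infty),$ relative entropy gives it without a rate~\cite{MMP}, and exponential rates were obtained in~\cite{PR,MS} among many other works.
Under the hypotheses above, the proof in~\cite{BG} establishes the weak compactness of iterated Duhamel terms and then appeals to the stability of the essential spectrum.
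Several other routes have been found since.
Mokhtar-Kharroubi and Banasiak~\cite{MKB} treat kernels with a density by resolvent compactness and strict comparison of spectral radii.
Bansaye, Cloez, Gabriel and Marguet~\cite{BCGM} prove a non-conservative Harris theorem and apply it to constant $\tau$ and increasing $B.$
Villemonais and Watson~\cite{VW} cover the setting of~\cite{BG}, and much more, by constructing a killed Markov process and applying the theory of quasi-stationary distributions.

Two lines of work are closest to ours.
Ca\~nizo, Gabriel and Yolda\c s~\cite{CGY} use $\phi$ to make the equation conservative and apply Harris's theorem, with local minorizations computed separately for the uniform and the equal mitosis kernels.
Bertoin and Watson~\cite{BW}, followed by~\cite{Bertoin,Cavalli}, base their analysis on the successive returns of a tagged particle to a fixed size.
Our renewal inequality is an analytic version of their idea, in which only the returns involving a single fragmentation are kept.

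\medskip

The eigenelements are provided by the following known result~\cite{DG,BCG,BG1}.
It is taken for granted in~\cite{BG}.
We include a direct proof in the last section, so that our argument rests on textbook facts alone.

\begin{theorem}\label{th:Perron}
Under {\bf(H$\tau$-H$B$-H$\wp$)}, Problems~\eqref{eq:direct}--\eqref{eq:dual} have exactly one solution $(\lambda,G,\phi)$ such that $G\in L^1_\alpha$ for all $\alpha\geq0$ and $\phi\in C^1(0,\infty)$ is bounded near $0.$
It satisfies $\lambda>0$ and, for some $C>0,$
\begin{equation}\label{eq:phi}
C^{-1}(1+x)\leq\phi(x)\leq C(1+x),\qquad x>0.
\end{equation}
\end{theorem}

Our purpose is to prove the next statement, which contains~\cite[Theorem~1.2]{BG}.
Mild solutions are understood as in that paper; the definition is recalled in Section~\ref{ssec:setting}.

\begin{theorem}\label{th:main}
Assume {\bf(H$\tau$-H$B$-H$\wp$)}.
For all $\alpha\geq1$ and $f^{\rm in}\in L^1_\alpha,$ Equation~\eqref{eq:GF} has a unique mild solution $f\in C([0,\infty),L^1_\alpha).$
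Suppose in addition that
\begin{enumerate}
\item[(i)] either $\wp$ has a nonzero absolutely continuous part,
\item[(ii)] or $x\mapsto x/\tau(x)$ is strictly increasing (for instance $\tau=const$).
\end{enumerate}
Then there is $\sigma>0$ and, for each $\alpha\geq1,$ a constant $M$ such that for all $f^{\rm in}\in L^1_\alpha$ and $t\geq0$
\[\big\|f(t,\cdot)\e^{-\lambda t}-\langle f^{\rm in},\phi\rangle G\big\|_{L^1_\alpha}\leq M\e^{-\sigma t}\|f^{\rm in}\|_{L^1_\alpha}.\]
\end{theorem}

\noindent A few comments are in order.
\begin{enumerate}
\item In~\cite{BG}, condition (i) asks that $\wp$ be absolutely continuous, and condition (ii) that $\tau$ be constant and $\wp$ compactly supported in $(0,1).$
The convergence is proved there for $\alpha>\max(1,\underline\alpha+2\gamma_1-2\gamma_0),$ where $\underline\alpha=\inf\{\alpha:\wp_\alpha<\infty\},$ and the case of $L^1_1=L^1(\phi)$ is stated as an open question.
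\item The proof has two ingredients.
After one unit of time, half of the $\phi$-mass of \emph{any} nonnegative solution lies below a fixed size $R$ (Lemma~\ref{lm:moments}).
This is why Harris's theorem is not needed.
Then the mass below $R$ produces a pointwise lower bound on $[R,R+1]$ (Proposition~\ref{prop:lower}).
Cases (i) and (ii) differ only by the choice of one partial derivative in Lemma~\ref{lm:kernel}.
\item Creation of moments is already central in~\cite{BG}, where it starts from $L^1_\alpha$ with $\alpha>1.$
We obtain it from $L^1_1$ by the superlinear differential inequality that is customary in kinetic theory, see {\it e.g.}~\cite{Wennberg}.
The smoothing by convolution powers is a standard device of renewal theory~\cite{Stone}, and the final contraction argument is Doeblin's.
\end{enumerate}

\medskip

Section~\ref{sec:wp} builds the semigroup and estimates its moments.
The convergence is proved in Section~\ref{sec:asymptotic}.
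Section~\ref{sec:Perron} contains the proof of Theorem~\ref{th:Perron} and can be skipped by a reader who accepts that result.
The letters $c,C$ denote positive constants which may change from line to line and never depend on the solution.

\section{Well-posedness of the Cauchy problem}\label{sec:wp}

\subsection{Functional analytic setting}\label{ssec:setting}

Tonelli's theorem gives $\langle\cF_+f,\psi\rangle=\langle f,\cF_+^*\psi\rangle$ for Borel functions $f,\psi\geq0.$
Hence $\cF_+$ acts on functions defined almost everywhere, and $\|\cF_+f\|_{L^1_\alpha}\leq\wp_0\|Bf\|_{L^1_\alpha}$ for $\alpha\geq0.$
In $L^1(\phi)=L^1_1$ consider the operator
\[\cA f:=-(\tau f)'-\lambda f+\cF f,\qquad\cD:=\{f\in L^1_1:\ (\tau f)',\,Bf\in L^1_1,\ (\tau f)(0)=0\}.\]
Its formal adjoint $\cA^*\psi:=\tau\psi'-(\lambda+B)\psi+\cF_+^*\psi$ satisfies $\cA^*\phi=0.$
Let $\cD_c$ be the set of functions in $\cD$ with bounded support.
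It is stable under $f\mapsto|f|,$ and it is dense in every $L^1_\alpha$ since it contains $C^1_c(0,\infty).$

We shall see that $(\cA,\cD)$ has a closure $\overline\cA.$
A function $f$ is a \emph{mild solution} of~\eqref{eq:GF} if $g=\e^{-\lambda t}f$ belongs to $C([0,\infty),L^1_1)$ and, for all $t\geq0,$
\[\int_0^tg(s)\,\d s\in D(\overline\cA)\qquad\text{and}\qquad g(t)=f^{\rm in}+\overline\cA\int_0^tg(s)\,\d s.\]
We use three standard facts on $C_0$-semigroups.
\begin{itemize}
\item[-] The sum of a generator and a bounded operator is a generator with the same domain, and its semigroup is given by the Dyson-Phillips series~\cite[Theorems~III.1.3 and~III.1.10]{EN}.
\item[-] A dense invariant subspace of the domain of a generator is a core~\cite[Proposition~II.1.7]{EN}.
\item[-] The orbit of a point is the unique mild solution issued from it~\cite[Proposition~II.6.4]{EN}.
\end{itemize}
Finally we set
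\[F(x):=\int_0^x\frac{\d y}{\tau(y)},\qquad\Lambda(x):=\int_0^x\frac{\lambda+B(y)}{\tau(y)}\,\d y.\]
Thus $F(x)$ is the time needed to grow from $0$ to $x.$
By {\bf(H$\tau$)}, $F$ is an increasing bijection of $[0,\infty).$

\subsection{The semigroup}

Fragmentation only decreases sizes, so a solution with bounded support does not see that $B$ is unbounded.

\begin{proposition}\label{prop:gen}
The closure of $(\cA,\cD)$ generates a positive $C_0$-semigroup of contractions $(T_t)_{t\geq0}$ on $L^1(\phi),$ and $\langle T_tf,\phi\rangle=\langle f,\phi\rangle.$
If $f\in\cD_c,$ then $g(t)=T_tf$ stays in $\cD_c,$ its support is bounded locally uniformly in $t,$ and $g\in C^1([0,\infty),L^1)$ with $\partial_tg=\cA g.$
\end{proposition}

\begin{proof}
The positive isometry $f\mapsto(\tau f)\circ F^{-1}$ of $L^1$ transforms the operator $f\mapsto-(\tau f)',$ with domain $\{f\in L^1:(\tau f)'\in L^1,\ (\tau f)(0)=0\},$ into the generator of the right translations.
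The operator $\cF_nf:=\cF(\mathbf 1_{(0,n)}f)$ is bounded on $L^1,$ and it becomes positive after adding a multiple of the identity.
So $f\mapsto-(\tau f)'+(\cF_n-\lambda)f$ generates a positive $C_0$-semigroup $(T^n_t)_{t\geq0}$ on $L^1.$

Let $f\in\cD_c$ vanish on $(r,\infty)$ and set $r_t:=F^{-1}(F(r)+t).$
By induction, each term of the Dyson-Phillips series of $T_t^nf$ vanishes on $(r_t,\infty)$ and is independent of $n>r_t.$
Setting $T_tf:=T^n_tf$ for $n>r_t$ therefore defines a positive semigroup on $\cD_c,$ with the properties listed in the last sentence of the proposition.
If $\psi\in C^1(0,\infty)$ and $\psi,\tau\psi'$ are bounded near $0,$ an integration by parts gives
\begin{equation}\label{eq:weak}
\frac{\d}{\d t}\langle T_tf,\psi\rangle=\langle T_tf,\cA^*\psi\rangle,\qquad f\in\cD_c.
\end{equation}
The choice $\psi=\phi$ yields the conservation law, and then $\|T_tf\|_{L^1(\phi)}\leq\langle T_t|f|,\phi\rangle=\|f\|_{L^1(\phi)}.$
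By density, $(T_t)_{t\geq0}$ extends to a positive, conservative $C_0$-semigroup of contractions on $L^1(\phi).$
Its generator coincides with $\cA$ on $\cD_c,$ which is a core.

It remains to see that $\cD_c$ is dense in $\cD$ for the graph norm.
Take $f\in\cD$ and a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty).$
The functions $\tau\chi'(\cdot/n)/n$ are uniformly bounded and supported in $[n,2n].$
So $f_n:=\chi(\cdot/n)f\in\cD_c$ satisfies $f_n\to f,$ $Bf_n\to Bf$ and $(\tau f_n)'\to(\tau f)'$ in $L^1_1,$ whence $\cA f_n\to\cA f.$
\end{proof}

\subsection{Creation of moments}

\begin{lemma}\label{lm:moments}
For every $\alpha\geq1,$ $(T_t)_{t\geq0}$ is a bounded $C_0$-semigroup on $L^1_\alpha,$ and $T_1$ is bounded from $L^1(\phi)$ to $L^1_\alpha.$
\end{lemma}

\begin{proof}
Only $\alpha>1$ needs a proof.
Let $0\leq f\in\cD_c$ with $\langle f,\phi\rangle=1,$ and set $m(t):=\langle T_tf,x^\alpha\rangle.$
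Since $\wp_\alpha<1,$
\[\cA^*x^\alpha=\alpha\tau x^{\alpha-1}-\lambda x^\alpha-(1-\wp_\alpha)Bx^\alpha\leq C-c\,x^{\alpha+\gamma_0}.\]
With $p:=1+\gamma_0/(\alpha-1)>1,$ H\"older's inequality gives
\[m^p\leq\langle T_tf,x\rangle^{p-1}\langle T_tf,x^{\alpha+\gamma_0}\rangle.\]
As $\langle T_tf,1+x\rangle\leq C$ by conservation and~\eqref{eq:phi}, we deduce from~\eqref{eq:weak} that
\[m'\leq a-2b\,m^p\]
with $a,b>0$ independent of $f.$
Thus $m'\leq-b\,m^p$ whenever $m\geq m_*:=(a/b)^{1/p}.$
If $m(t)>m_*,$ then $m>m_*$ on all of $[0,t],$ where consequently $m$ decreases and $(m^{1-p})'\geq(p-1)b.$
Hence
\[m(t)\leq m_*+\min\Big(m(0),\ \big((p-1)bt\big)^{-1/(p-1)}\Big).\]
By homogeneity and $|T_tf|\leq T_t|f|,$ we get for all $f\in\cD_c$ and $t\geq0$
\[\|T_tf\|_{L^1_\alpha}\leq C\|f\|_{L^1_\alpha},\qquad\|T_1f\|_{L^1_\alpha}\leq C\|f\|_{L^1(\phi)}.\]
For such $f,$ the map $t\mapsto T_tf$ is continuous in $L^1_\alpha$ thanks to the bound on the support.
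The lemma follows by density.
\end{proof}

The first part of Theorem~\ref{th:main} is now proved, with $f(t,\cdot)=\e^{\lambda t}T_tf^{\rm in}.$

\section{Asymptotic behavior}\label{sec:asymptotic}

In this section (i) or (ii) is assumed.

\subsection{A renewal inequality}

Fix $R\geq x_0.$
Consider a particle that crosses the size $R$ and breaks at size $y.$
A fragment of size $zy<R$ crosses $R$ in its turn, and the time between the two crossings is
\[\theta(y,z):=F(y)-F(zy).\]
We only keep the pairs $(y,z)$ in $\Omega:=\{(y,z)\in(R,R+1)\times(0,1):zy<R\}.$

\begin{lemma}\label{lm:kernel}
There is a nonzero function $0\leq k\in L^1(\R)\cap L^\infty(\R),$ vanishing on $(-\infty,0),$ such that for all Borel functions $\psi\geq0$
\[\iint_\Omega\psi(\theta(y,z))\,\d y\,\wp(\d z)\geq\int_\R\psi(s)k(s)\,\d s.\]
Moreover, for any $\ell>0,$ some convolution power $k^{*n}$ has a positive lower bound on a closed interval of length $\ell.$
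\end{lemma}

\begin{proof}
In case (i) we may replace $\wp$ by its absolutely continuous part.
Let $\nu$ be the image under $\theta$ of the measure $\mathbf 1_\Omega\,\d y\,\wp(\d z).$
It is a finite nonzero measure on $(0,\infty).$
We have
\[\partial_z\theta=-\frac{y}{\tau(zy)}<0,\qquad\text{and in case (ii)}\qquad\partial_y\theta=\frac1y\Big(\frac{y}{\tau(y)}-\frac{zy}{\tau(zy)}\Big)>0.\]
The preimage of a null set by a $C^1$ function with nonvanishing derivative is null.
Using this in the variable $z$ in case (i) and in the variable $y$ in case (ii), Fubini's theorem shows that $\nu$ is absolutely continuous.
Take $k:=\min(1,\d\nu/\d s).$

The function $k*k$ is continuous and nonzero, hence positive on some interval $(a,b).$
Then $k^{*2n}$ is continuous and positive on $(na,nb),$ which is longer than $\ell$ for large $n.$
\end{proof}

\begin{proposition}\label{prop:lower}
There exist $t_0,c>0$ such that for all $0\leq f\in L^1(\phi)$
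\[T_{t_0}f\geq c\,\Big(\int_0^Rf(x)\,\d x\Big)\mathbf 1_{[R,R+1]}.\]
\end{proposition}

\begin{proof}
By density we may assume $f\in\cD_c.$
Let $g(t,\cdot):=T_tf$ for $t\geq0,$ and $g:=0$ for $t<0.$
By Proposition~\ref{prop:gen}, $\partial_tg$ and $\partial_x(\tau g)$ belong to $C([0,\infty),L^1),$ and $(\tau g)(t,0)=0.$
So $g$ is continuous on $[0,\infty)\times(0,\infty).$
The same is true of $\cF_+g,$ because the bound on the support keeps $z$ locally away from $0$ in its defining integral.

\smallskip
\noindent{\bf Step 1:} \emph{The flux through $R.$}
For $s\in\R$ and $x>0$ define
\[w(s,x):=\e^{\Lambda(x)}\tau(x)\,g(s+F(x),x),\qquad j(s):=w(s,R).\]
In the region $s+F(x)>0,$ the equation $\partial_tg=\cA g$ reads
\begin{equation}\label{eq:w}
\partial_xw(s,x)=\e^{\Lambda(x)}(\cF_+g)(s+F(x),x)\geq0.
\end{equation}
This holds in the sense of distributions, hence classically, since $w$ and the right-hand side are continuous there.
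As $w\geq0,$ and $w=0$ where $s+F(x)<0,$ the function $w(s,\cdot)$ is nondecreasing on $(0,\infty)$ for every $s.$
For $y\geq R$ this gives $w(t-F(y),y)\geq j(t-F(y)),$ so that
\begin{equation}\label{eq:out}
g(t,y)\geq c\,j(t-F(y)),\qquad t\in\R,\quad y\in[R,R+1].
\end{equation}
For $x\leq R$ it gives $j(-F(x))\geq w(-F(x),x)\geq\tau(x)f(x),$ so that
\begin{equation}\label{eq:in}
\int_{-F(R)}^0j(s)\,\d s\geq\int_0^Rf(x)\,\d x.
\end{equation}

\noindent{\bf Step 2:} \emph{Renewal.}
We integrate~\eqref{eq:w} up to $x=R$ and substitute $x=zy.$
Using then~\eqref{eq:out}, the bound $B\geq B_0R^{\gamma_0}$ on $[R,R+1]$ and Lemma~\ref{lm:kernel}, we get for all $s\in\R$
\begin{align*}
j(s)&\geq\int_0^R(\cF_+g)(s+F(x),x)\,\d x=\int_0^1\!\int_0^{R/z}B(y)\,g(s+F(zy),y)\,\d y\,\wp(\d z)\\
&\geq c\iint_\Omega j(s-\theta(y,z))\,\d y\,\wp(\d z)\geq c\,(k*j)(s).
\end{align*}

\noindent{\bf Step 3:} \emph{Iteration.}
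By Lemma~\ref{lm:kernel}, choose $n$ and $t_0>0$ such that $k^{*n}$ has a positive lower bound on $I:=[t_0-F(R+1),t_0].$
Step 2, used $n$ times, gives $j\geq c\,k^{*n}*j.$
If $y\in[R,R+1]$ and $s\in[-F(R),0],$ then $t_0-F(y)-s\in I.$
Therefore~\eqref{eq:out} and~\eqref{eq:in} yield
\[g(t_0,y)\geq c\int_{-F(R)}^0k^{*n}(t_0-F(y)-s)\,j(s)\,\d s\geq c\int_0^Rf(x)\,\d x.\qedhere\]
\end{proof}

\subsection{Proof of the asynchronous exponential growth}\label{ssec:proof}

Let $0\leq f\in L^1(\phi).$
Lemma~\ref{lm:moments} with $\alpha=2$ and~\eqref{eq:phi} give
\[\int_R^\infty\phi\,T_1f\,\d x\leq\frac CR\,\langle f,\phi\rangle\]
with $C$ independent of $R.$
Fix $R\geq\max(x_0,2C).$
By conservation, $\int_0^R\phi\,T_1f\,\d x\geq\frac12\langle f,\phi\rangle.$
Since $\phi$ is bounded on $(0,R),$ Proposition~\ref{prop:lower} applied to $T_1f$ gives the Doeblin condition
\[T_{t_1}f\geq\langle f,\phi\rangle\,h,\qquad t_1:=1+t_0,\quad h:=c\,\mathbf 1_{[R,R+1]}.\]
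Decreasing $c$ if necessary, we have $\eta:=\langle h,\phi\rangle\in(0,1).$

Now let $u\in L^1(\phi)$ satisfy $\langle u,\phi\rangle=0.$
Its positive and negative parts have the same mass $\langle u_\pm,\phi\rangle=\frac12\|u\|_{L^1(\phi)},$ so
\[T_{t_1}u=\big(T_{t_1}u_+-\langle u_+,\phi\rangle h\big)-\big(T_{t_1}u_--\langle u_-,\phi\rangle h\big).\]
Both terms are nonnegative and have norm $\frac{1-\eta}2\|u\|_{L^1(\phi)}.$
Hence $\|T_{t_1}u\|_{L^1(\phi)}\leq(1-\eta)\|u\|_{L^1(\phi)}.$
The operators $T_t$ are contractions and preserve the condition $\langle u,\phi\rangle=0,$ so by iteration
\[\|T_tu\|_{L^1(\phi)}\leq\e^{-\sigma(t-t_1)}\|u\|_{L^1(\phi)},\qquad\sigma:=-\frac{\log(1-\eta)}{t_1}>0.\]

By Theorem~\ref{th:Perron}, $G\in\cD$ and $\cA G=0,$ so $T_tG=G.$
Take $u:=f^{\rm in}-\langle f^{\rm in},\phi\rangle G,$ for which $T_tu=\e^{-\lambda t}f(t,\cdot)-\langle f^{\rm in},\phi\rangle G.$
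For $t\geq1,$ Lemma~\ref{lm:moments} gives
\[\|T_tu\|_{L^1_\alpha}\leq C\|T_{t-1}u\|_{L^1(\phi)}\leq C\e^{-\sigma t}\|f^{\rm in}\|_{L^1_1}.\]
For $t\leq1$ it gives $\|T_tu\|_{L^1_\alpha}\leq C\|f^{\rm in}\|_{L^1_\alpha}.$
Theorem~\ref{th:main} is proved.\qed

\section{About the Perron eigenelements}\label{sec:Perron}

We now prove Theorem~\ref{th:Perron}.
The pair $(\lambda,\phi)$ is constructed first, by shooting and without using the previous sections.
The idea of bounding $\phi$ by a maximum principle and power-like barriers is taken from~\cite{PR,DG,BCG}.

Set $\cL\psi:=\tau\psi'-B\psi+\cF_+^*\psi.$
For $q\geq0,$ the problem $\cL\phi_q=q\phi_q,$ $\phi_q(0)=1,$ is the Volterra equation
\begin{equation}\label{eq:Volterra}
\phi_q(x)=1+\int_0^x\big[(q+B)\phi_q-\cF_+^*\phi_q\big](y)\,\frac{\d y}{\tau(y)}.
\end{equation}
On $C([0,r])$ with the norm $\sup\e^{-KF}|\psi|,$ the right-hand side is a contraction as soon as $K>q+(1+\wp_0)\sup_{(0,r]}B.$
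So there is a unique continuous solution on $[0,\infty).$
It is $C^1$ on $(0,\infty)$ and jointly continuous in $(q,x).$
In particular the set
\[Q:=\{q\geq0:\ \phi_q\geq0\ \text{on}\ [0,\infty)\}\]
is closed.
We will take $\lambda=\min Q.$

The maximum principle is the following remark, for $u,v\in C([0,\infty))\cap C^1(0,\infty)$ with $v>0.$
If $u/v$ attains its maximum $m$ over $[0,r]$ at a point $x\in(0,r),$ then
\begin{equation}\label{eq:MP}
(\cL-q)u(x)\leq m\,(\cL-q)v(x).
\end{equation}
Indeed $u-mv$ is nonpositive on $[0,x]$ and vanishes at $x$ together with its derivative.

Fix $\kappa\in(0,1)$ with $\kappa+\gamma_0>1,$ and let $V(x):=1+x-x^\kappa\geq\kappa.$
Since $\wp_\kappa>1,$ the function
\[\cL V\leq\tau+\big[(\wp_0-1)-(\wp_\kappa-1)x^\kappa\big]B\]
is bounded above on $(0,\infty)$ and negative on some interval $[R_1,\infty).$

\medskip
\noindent{\bf Step 1:} \emph{If $q\in Q,$ then $\phi_q\geq c(1+x).$}
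Suppose that $\phi_q$ has a first zero $x_1.$
Since $\tau\phi_q'\leq(q+B)\phi_q,$ it vanishes on $[x_1,\infty),$ and so does $\cF_+^*\phi_q.$
But $\int_0^1\phi_q(zx)\wp(\d z)>0$ for $x$ near $x_1,$ so $B=0$ on a right neighborhood of $x_1.$
The support of $B$ is an unbounded interval, hence $B=0$ on $(0,x_1].$
Then $\phi_q=\e^{qF}$ on $[0,x_1],$ a contradiction.
Thus $\phi_q>0.$

For $x$ larger than some $R_2$ we have
\begin{gather*}
(\cL-q)(x+x^\kappa)\geq(\wp_\kappa-1)Bx^\kappa-q(x+x^\kappa)>0,\\
(\cL-q)x^2\leq2\tau x-(1-\wp_2)Bx^2<0.
\end{gather*}
For $\varepsilon>0,$ the ratio $(x+x^\kappa-\varepsilon x^2)/\phi_q$ vanishes at $0$ and is negative for large $x,$ so it has a maximum on $[0,\infty).$
By~\eqref{eq:MP} this maximum is attained in $[0,R_2],$ and it is therefore bounded uniformly in $\varepsilon.$
Letting $\varepsilon\to0$ gives $x\leq C\phi_q,$ and the claim follows.

\medskip
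\noindent{\bf Step 2:} \emph{$Q$ is nonempty and $0\notin Q.$}
Take $q>\wp_0B_1$ so large that $(\cL-q)V<0$ on $(0,\infty).$
For small $x>0,$ \eqref{eq:Volterra} gives $\phi_q(x)>1>V(x).$
If $\phi_q(r)<0$ for some $r,$ then $\phi_q/V$ has a positive interior maximum on $[0,r],$ contrary to~\eqref{eq:MP}.
So $q\in Q.$

If $0\in Q,$ then by Step 1 the function $\phi_0$ has a minimum $\mu>0$ and a largest minimum point $x_1\geq0.$
On a right neighborhood of $x_1$ we have $\tau\phi_0'\leq B(\phi_0-\wp_0\mu)\leq0,$ which contradicts the maximality of $x_1.$

\medskip
\noindent{\bf Step 3:} \emph{The upper bound.}
Let $\lambda:=\min Q>0$ and $\phi:=\phi_\lambda.$
For $0\leq q<\lambda$ the function $\phi_q$ has a first zero $r_q,$ and $r_q\to\infty$ as $q\uparrow\lambda$ because $\phi>0.$
By~\eqref{eq:MP}, the maximum of $\phi_q/V$ over $[0,r_q]$ is attained in $[0,R_1].$
In the limit, $\phi\leq V\max_{[0,R_1]}(\phi/V).$
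This proves~\eqref{eq:phi}.

\medskip
\noindent{\bf Step 4:} \emph{Existence of $G.$}
Section~\ref{sec:wp} does not involve $G,$ so it now applies.
Pick $0\leq f\in\cD_c$ with $\langle f,\phi\rangle=1.$
By Lemma~\ref{lm:moments}, the averages $\frac1n\int_0^nT_tf\,\d t$ are bounded in every $L^1_\alpha.$
By Helly's selection theorem, a subsequence converges to a positive measure $\rho$ on $[0,\infty),$ against all continuous functions of polynomial growth.
In particular $\rho$ has finite moments and $\int\phi\,\d\rho=1.$

Call $G_n\in\cD_c$ these averages.
They satisfy $\cA G_n=(T_nf-f)/n\to0$ in $L^1.$
So $(\tau G_n)'$ is bounded in $L^1,$ and $0\leq G_n\leq C/\tau.$
As $1/\tau$ is integrable on bounded intervals, $\rho$ has a density $G,$ and the convergence also holds against test functions of polynomial growth that are continuous on $(0,\infty)$ and merely bounded near $0.$
For $\psi\in C^1_c([0,\infty))$ we can thus pass to the limit in $\langle G_n,\cA^*\psi\rangle=\langle\cA G_n,\psi\rangle$ and get $\langle G,\cA^*\psi\rangle=0.$
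This is the equation in~\eqref{eq:direct} with its boundary condition.
Multiplying $G$ and $\phi$ by constants gives the two normalizations.

\medskip
\noindent{\bf Step 5:} \emph{Uniqueness.}
Let $(\tilde\lambda,\tilde G,\tilde\phi)$ be another solution in the class of the theorem.
Then $\tilde G\in\cD$ and $T_t\tilde G=\e^{(\tilde\lambda-\lambda)t}\tilde G,$ so conservation forces $\tilde\lambda=\lambda.$
Next, $\tau\tilde\phi'$ is bounded near $0,$ so $\tilde\phi$ has a limit at $0.$
By uniqueness for~\eqref{eq:Volterra}, $\tilde\phi$ is a multiple of $\phi.$

It remains to show that $\tilde G=G.$
If $u\in L^1(\phi)$ is invariant under the semigroup, so is $|u|,$ because $|u|\leq T_t|u|$ and both sides have the same norm.
Hence $u_+$ and $u_-$ are invariant.
Any invariant $v\geq0$ lies in every $L^1_\alpha$ by Lemma~\ref{lm:moments}.
The time-integrated form of~\eqref{eq:weak}, extended by density to $L^1_{1+\gamma_1},$ then gives $\langle v,\cA^*\psi\rangle=0$ for $\psi\in C^1_c(0,\infty),$ that is,
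\[(\e^\Lambda\tau v)'=\e^\Lambda\cF_+v\geq0.\]
So either $v=0$ or $v>0$ for all large $x.$
Consequently $u_+$ or $u_-$ vanishes.
Applied to $u=G-\tilde G,$ which has zero integral, this gives $\tilde G=G,$ and finally $\tilde\phi=\phi.$\qed

\end{document}
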